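# Enclosing anisotropic electromagnetic obstacles without a sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconstruct the exact shape of an obstacle in a Lipschitz anisotropic Maxwell background from data at one frequency on an arbitrary open part of the boundary. The obstacle may have both penetrable and impenetrable parts. When the permeability is unperturbed, every nonzero jump of the permittivity across a Lipschitz boundary is detected, whether it is indefinite, degenerate or complex. So is every contrast that vanishes to finite order. The same argument shows that a piecewise analytic anisotropic perturbation of the permittivity is uniquely determined, with no diffeomorphism ambiguity.

## 1. Introduction

### 1.1 Previous results

Ikehata's enclosure method [9] was developed for the isotropic Maxwell system by Zhou [21] and by Kar and Sini [11]. Kuan, Lin and Sini [14] extended it to a background with $C^\infty$ matrix permittivity $\epsilon_0$ and $C^\infty$ scalar permeability. They recover the **convex hull** of a Lipschitz obstacle from the impedance map on the **whole boundary**. Their obstacle is either magnetically hard or a perturbation $\epsilon$ of the permittivity. In the second case their proof requires $\epsilon^{-1}-\epsilon_0^{-1}$ to be **uniformly positive or uniformly negative definite**.

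Results on penetrable obstacles that go beyond the convex hull also use a sign condition.

- Cakoni and Colton [3] prove uniqueness of the support of an anisotropic scatterer in free space under coercivity assumptions.
- Albicker and Griesmaier [1] reconstruct scalar contrasts in free space by monotonicity, under local sign conditions.
- For the anisotropic conductivity equation, Garde, Johansson and Zacharopoulos [4, 5] recover the outer shape from partial data, assuming definiteness near its boundary.

Concerning the coefficients, Kenig, Salo and Uhlmann [12] prove interior uniqueness when $\epsilon$ and $\mu$ lie in one known admissible conformal class. For smooth real coefficients, Holman and Torega [8] determine on $\partial\Omega$ the tangential parts of the two associated metrics. They recover the other components, in boundary normal coordinates, where these tangential parts are not proportional. They treat normal derivatives assuming that the boundary values agree.

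### 1.2 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, and let $k>0$. The dot product is bilinear, and $\|\cdot\|_U$ is the $L^2(U)$ norm. Functions in $L^2(U)$ are extended by zero.

A matrix field is *admissible* if it is bounded, measurable and complex symmetric, with uniformly positive definite real part. After replacing $H$ by $iH$, Maxwell's equations read $Lu=0$, where
$$
u=(E,H),\qquad Lu=(\operatorname{curl}H,\operatorname{curl}E)-kMu,\qquad M=\operatorname{diag}(\epsilon,\mu).
$$

A *medium* consists of admissible $\epsilon,\mu$ and two Lipschitz open sets $O_e,O_m\Subset\Omega$, possibly empty, with disjoint closures. Put $O=O_e\cup O_m$. As in [14], $k$ is assumed nonresonant for every medium considered. That is, for each $F\in L^2$ the problem
$$
Lu=F\ \text{ in }\Omega\setminus\overline O,\qquad \nu\times E=0\ \text{ on }\partial\Omega\cup\partial O_e,\qquad \nu\times H=0\ \text{ on }\partial O_m
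$$
has a unique solution $u=RF\in H(\operatorname{curl},\Omega\setminus\overline O)^2$. The operator $R$ is then bounded.

The known *background* has $O=\emptyset$ and real Lipschitz matrices $\epsilon_0,\mu_0$. Its objects carry the index $0$. The unknown medium has an *obstacle* $D$. This is a compact set with $\overline O\subset D\subset\Omega$, such that $\Omega\setminus D$ is connected and $M=M_0$ outside $D$. Cavities are thus counted as part of $D$.

Let $\mathcal F$ be the space of traces $f=\nu\times\Phi|_{\partial\Omega}$, where $\Phi\in C_c^\infty(\mathbb R^3)^3$ and $\operatorname{supp}\Phi\cap\partial\Omega\subset\Gamma$. Write $[u,f]=\langle\nu\times H,\Phi\rangle_{\partial\Omega}$. Let $u_f$ be the source-free solution with $\nu\times E=f$ on $\partial\Omega$. The data are
$$
\mathcal N(f,g)=[u_f-u_f^0,g],\qquad f,g\in\mathcal F .
$$
The equations are invariant under the exchange $(E,\epsilon,O_e)\leftrightarrow(H,\mu,O_m)$, and no argument below depends on which field is prescribed on $\partial\Omega$. The results therefore apply equally to the impedance map $\nu\times H\mapsto\nu\times E$.

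### 1.3 Results

Call $x_0\in\partial D$ a *graph point* if, near $x_0$, the set $D$ is the closed epigraph of a continuous function. Call it a *tangent point* if this function is also differentiable there. At a tangent point we use orthonormal coordinates with $x_0=0$ and $x_3$ along the inner normal. Let $\operatorname{cof}A=(\det A)A^{-1}$.

A point $x_0\in\partial D$ is *visible* if one of the following holds.

**(a)** It is a tangent point near which $D$ coincides with $\overline{O_e}$ or with $\overline{O_m}$.

**(b)** It is a tangent point outside $\overline O$, we have $\mu=\mu_0$ near it, and
$$
\epsilon(x)-\epsilon_0(x)=|x_3|^\alpha Q+o(|x|^\alpha)\qquad (x\to0,\ x\in D)
$$
for some $\alpha\ge0$ and some matrix $Q\ne0$. The roles of $\epsilon$ and $\mu$ may be exchanged.

**(c)** It is a tangent point outside $\overline O$, and $\epsilon,\mu$ have limits $\epsilon^*,\mu^*$ there from within $D$. At least one of $\operatorname{cof}\epsilon^*-\operatorname{cof}\epsilon_0(x_0)$ and $\operatorname{cof}\mu^*-\operatorname{cof}\mu_0(x_0)$ is nonzero as a quadratic form on the tangent plane.

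**(d)** It lies in $\operatorname{ess\,supp}(M-M_0)\setminus\overline O$, and $M-M_0$ is real and semidefinite, with one sign, near it. No regularity is required.

The hypothesis on the obstacle is:

**(H)** Each point of $\partial D$ either satisfies (d), or is a graph point in the closure of the set of visible points.

The type may vary along $\partial D$ and need not be known. Nothing further is assumed inside $D$.

An open subset of $\Omega$ *reaches* $\Gamma$ if it contains $\Omega\cap U$ for some neighbourhood $U$ of a point of $\Gamma$. A *test set* is a relatively closed set $B\subset\Omega$ with nonempty interior, such that every component of $\Omega\setminus B$ reaches $\Gamma$.

Fix any nonzero finite-dimensional spaces $\mathcal F_1\subset\mathcal F_2\subset\cdots\subset\mathcal F$ whose union is dense in $\mathcal F$ for the trace norm of $H(\operatorname{curl})$. Define the indicator
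$$
I_\ell(B)=\max_{f,g\in\mathcal F_\ell\setminus\{0\}}\frac{|\mathcal N(f,g)|}{\|u_f^0\|_B\,\|u_g^0\|_B}.
$$
The denominators are nonzero by unique continuation. Thus $I_\ell(B)$ is the largest singular value of a finite matrix of measurements, in a basis computed from the background. It replaces the indicator of [14], and the same measurements serve for every $B$.

**Theorem 1.** *Assume (H), and let $B$ be a test set. If $D\subset B$, then $I_\ell(B)$ is bounded. If $D\not\subset B$, then $I_\ell(B)\to\infty$. Consequently*
$$
D=\bigcap\{B:\ B\text{ is a test set and }\sup_\ell I_\ell(B)<\infty\}.
$$

**Corollary 2.** *Let $D$ be the closure of a Lipschitz open set. Theorem 1 applies if $D=\overline O$. It also applies if $O=\emptyset$, $\mu=\mu_0$, $\epsilon=\epsilon_0+1_Dq$, and one of the following holds:*

1. *$q$ is continuous near $\partial D$ and nonzero on a dense subset of $\partial D$;*
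2. *$q$ is $C^\infty$ near $\partial D$ and has nonzero Taylor series on a dense subset of $\partial D$.*

*In these cases, if $\Gamma=\partial\Omega$, then for every unit vector $\omega$,*
$$
\min_{x\in D}x\cdot\omega=\sup\Big\{s<\sup_{x\in\Omega}x\cdot\omega:\ \sup_\ell I_\ell(\Omega\cap\{x\cdot\omega\ge s\})<\infty\Big\}.
$$

This covers both cases of [14]. Theorem 1 replaces the convex hull by $D$ itself, full data by local data, and the smooth background by two independent Lipschitz matrices. Its main new feature is case (b), which removes the sign condition. To my knowledge, even uniqueness of $D$ was not known in this generality for a homogeneous isotropic background.

The method also determines coefficients. Call $q$ *piecewise analytic* if it is a finite sum $\sum_i1_{\Omega_i}q_i$, where each $\Omega_i\subset\Omega$ is a Lipschitz domain and $q_i$ is a symmetric matrix function, real-analytic near $\overline{\Omega_i}$.

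**Theorem 3.** *Consider two media with $O=\emptyset$, permeability $\mu_0$, permittivities $\epsilon_1,\epsilon_2$, and the same data on $\Gamma$.*

1. *Suppose they have Lipschitz obstacles $D_j$ satisfying (H), and each $\epsilon_j|_{D_j}$ is continuous. Then $D_1=D_2=:D$, and the inner boundary values of $\epsilon_1,\epsilon_2$ agree. If $(\epsilon_1-\epsilon_2)|_D$ is $C^\infty$, it vanishes to infinite order on $\partial D$.*
2. *Suppose each $\epsilon_j-\epsilon_0$ is piecewise analytic, and both vanish near one point of $\Gamma$. Suppose either that the $\epsilon_j$ are real or that the background is real-analytic. Then $\epsilon_1=\epsilon_2$ a.e. The two partitions need not be known or equal.*

**Example (the form of the hypotheses).** Let $\epsilon_0=\mu_0=I$ and let $D$ be a ball. Let $\Theta$ be a radial diffeomorphism of $D$ that fixes $\partial D$ and has radial derivative $\lambda\neq1$ there. Put $A=(\Theta'\Theta'^T/\det\Theta')\circ\Theta^{-1}$ in $D$, and $A=I$ outside. On $\partial D$ the eigenvalues of $A$ are $\lambda^{-1},\lambda^{-1},\lambda$, so the jump is invertible and indefinite.

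By a change of variables, the conductivity $A$ is invisible to boundary measurements, and so is the Maxwell medium $\epsilon=\mu=A$. Hence (b) has no analogue for the conductivity equation, and (c) cannot be weakened to "the jump is nonzero". Nevertheless, Theorem 1 recovers $D$ for the medium $\epsilon=A$, $\mu=I$.

We prove no stability estimate. Contrasts without a sign that vanish to infinite order on an open part of $\partial D$ are not covered.

### 1.4 Method and credits

Electrostatic probes detect only the tangential cofactor in (c). We add probes at scale $h$ in which a magnetic field of size $h^{-1}$ induces an electric field of size one. An algebraic lemma shows that the two kinds of probe together detect every symmetric matrix. A compactness estimate for a local Cauchy problem replaces coercivity.

The indicator is a version of the no-response test [16], and we use its duality with the range test [15]. Probing with concentrated solutions goes back to Isakov [10], and local transmission problems are used in [20]. Case (d) adapts monotonicity and localized potentials [6, 7]. Theorem 3(2) follows the strategy of Kohn and Vogelius [13], with continuation across interfaces as in [2].

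## 2. Preliminaries

We use the trace, Green and extension theorems for $H(\operatorname{curl})$ on Lipschitz sets [17], and two further facts.

**Unique continuation** [19]. Let $\epsilon,\mu$ be real, admissible and locally Lipschitz on a connected open set. A solution of $Lu=0$ that vanishes on a nonempty open subset vanishes identically.

The same holds for complex admissible real-analytic coefficients. Indeed, adjoining $\operatorname{div}\epsilon E=\operatorname{div}\mu H=0$ gives an overdetermined elliptic system, whose solutions are analytic. Also, a background solution with $\nu\times E=\nu\times H=0$ on an open part of $\partial\Omega$ vanishes near that part. To see this, extend the coefficients and extend the solution by zero.

**Div–curl lemma** [18]. Suppose $X_\ell,Y_\ell\rightharpoonup0$ in $L^2(U)^3$, $\operatorname{div}X_\ell=0$, and $\operatorname{curl}Y_\ell$ is bounded in $L^2$. Then $\int\chi X_\ell\cdot\overline{Y_\ell}\to0$ for every $\chi\in C_c^\infty(U)$. In particular, if also $X_\ell-AY_\ell\to0$ in $L^2_{\rm loc}$ for an admissible $A$, then $Y_\ell\to0$ in $L^2_{\rm loc}$.

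For every medium, Green's formula and the symmetry of $M$ give
$$
\int RF\cdot F'=\int F\cdot RF',\qquad [RF,f]=\int F\cdot u_f. \tag{2.1}
$$

**Lemma 4** (Runge approximation, cf. [6]). *Let $G\subset\Omega$ be a connected open set that reaches $\Gamma$.*

1. *If $\Psi\in L^2(\Omega\setminus G)$ and $\int\Psi\cdot u_f^0=0$ for all $f\in\mathcal F$, then $R_0\Psi=0$ in $G$.*
2. *If $F\in L^2(G)$, then $R_0F$ is a limit in $L^2(\Omega\setminus G)$ of fields $u_f^0$.*

*Proof.* In (1), both tangential traces of $R_0\Psi$ vanish on $\Gamma$, by (2.1). Unique continuation gives the claim. For each such $\Psi$ we then have $\int\Psi\cdot R_0F=\int R_0\Psi\cdot F=0$. So (2) follows from the Hahn–Banach theorem. ∎

Let $\mathcal H$ be the closed subspace of $L^2(D)^6$ defined by $L_0u=0$ in $O$.

**Lemma 5.** *There is an operator $T:\mathcal H\to L^2(D)^6$ such that $Tu$ is a bounded linear function of the pair $(u|_O,(M-M_0)u|_{D\setminus O})\in L^2\times L^2$, and*
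$$
\mathcal N(f,g)=\int_D Tu_f^0\cdot u_g^0, \tag{2.2}
$$
$$
RF=R_0F+R_0TR_0F\quad\text{in }\Omega\setminus\overline O,\qquad F\in L^2(\Omega\setminus D), \tag{2.3}
$$
$$
Tu=k(M-M_0)(u+R_0Tu)\quad\text{in }\Omega\setminus\overline O. \tag{2.4}
$$

*Proof.* For $u\in\mathcal H$, the $H(\operatorname{curl},O)$ norm of $u$ is at most $C\|u\|_O$. Extend $u|_O$, boundedly and linearly, to a compactly supported $u^*\in H(\operatorname{curl},\Omega)^2$. On $\Omega\setminus\overline O$ put
$$
w=-u^*+R\big(Lu^*+k(M-M_0)u\big).
$$
Then $Lw=k(M-M_0)u$ there. Extend $w$ boundedly and linearly into $O$, and set $Tu=L_0w$. Then $w=R_0Tu$ and (2.4) holds. In particular, $Tu$ vanishes outside $D$.

Now let $u=u_f^0$ or $u=R_0F$. Then $L(u+w)=L_0u$ outside $\overline O$. The field $u+w$ satisfies the conditions on $\partial O$, because $u-u^*$ lies in $H(\operatorname{curl},\Omega)^2$ and vanishes in $O$. Hence $u+w$ equals $u_f$ or $RF$, respectively. This proves (2.3), and (2.2) follows from (2.1). ∎

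## 3. Half-space modes

Write $y=(y',t)$ and $n=(0,0,1)$. Let $A$ be a constant admissible matrix, and let $\xi\perp n$ be a real unit vector. In the computation that follows, components refer to the basis $(\xi,n\times\xi,n)$.

The operator $\mathcal P=A_{33}\partial_t^2+2iA_{13}\partial_t-A_{11}$ has no characteristic root on the imaginary axis, because $\operatorname{Re}A>0$. Deforming $A$ to $I$ through admissible matrices shows that
$$
\mathcal P=A_{33}(\partial_t+\kappa)(\partial_t-\kappa'),\qquad \operatorname{Re}\kappa>0,\quad\operatorname{Re}\kappa'>0,
$$
with $\kappa'(\xi)=\kappa(-\xi)$. Comparing coefficients, we may define
$$
\rho=A_{33}\kappa-iA_{13}=A_{33}\kappa'+iA_{13},\qquad \zeta=i\xi-\kappa n,
$$
and we obtain
$$
\rho(-\xi)=\rho(\xi),\qquad \rho^2=A_{11}A_{33}-A_{13}^2=(\operatorname{cof}A)_{22},\qquad A\zeta\cdot\zeta=0,\qquad A\zeta\cdot n=-\rho. \tag{3.1}
$$
Since $\zeta+\bar\zeta=-2(\operatorname{Re}\kappa)n$, we have $A\zeta\cdot\bar\zeta=2\rho\operatorname{Re}\kappa$. Hence $\operatorname{Re}\rho>0$.

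A *mode* for $(A,\xi)$ is an exponentially decaying function
$$
\mathbf m(t)=(i\phi(t),\,ce^{-t},\,\phi'(t)),\qquad t\ge0,\quad c\in\mathbb C,
$$
such that $\operatorname{div}(Ae^{i\xi\cdot y}\mathbf m)=0$. It is *static* if $c=0$. The static modes are the multiples of $\zeta e^{-\kappa t}$.

The divergence equation is $\mathcal P\phi=c(A_{23}-iA_{12})e^{-t}$. For decaying $\phi$ it is equivalent to
$$
A_{33}(1+\kappa')(\phi'+\kappa\phi)+c(A_{23}-iA_{12})e^{-t}=0. \tag{3.2}
$$
The modes thus form a two-dimensional space, parametrized by $c$ and $\phi(0)$. On this space $\partial_t$ has eigenvalues $-1$ and $-\kappa$.

Insert into (3.2) the identities
$$
A_{33}(1+\kappa')=A_{33}+\rho-iA_{13},\qquad A_{33}(1+\kappa')\kappa=A_{11}+\rho+iA_{13}.
$$
We find that the values $\mathbf m(0)$ fill the plane
$$
\Pi_A(\xi)=\{v\in\mathbb C^3:\ (A+\rho I)v\cdot(n-i\xi)=0\}. \tag{3.3}
$$
Its intersection with $\operatorname{span}(\xi,n)$ is $\mathbb C\zeta$.

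**Lemma 6.** *Let $A_1,A_2$ be constant admissible matrices, let $Q$ be complex symmetric, and let $\alpha\ge0$. For modes $\mathbf m_1$ of $(A_1,\xi)$ and $\mathbf m_2$ of $(A_2,-\xi)$, consider the identity*
$$
\int_0^\infty t^\alpha\,Q\mathbf m_1\cdot\mathbf m_2\,dt=0. \tag{3.4}
$$

1. *If it holds for all $\xi$ and all modes, then $Q=0$.*
2. *If $Q=A_2-A_1$ and it holds for all $\xi$ and all static modes, then $\operatorname{cof}A_1$ and $\operatorname{cof}A_2$ agree as quadratic forms on $n^\perp$.*

*Proof.* Index $1$ refers to $(A_1,\xi)$ and index $2$ to $(A_2,-\xi)$. Thus $\zeta_1=i\xi-\kappa_1n$ and $\zeta_2=-i\xi-\kappa_2n$.

(1) Consider the bilinear forms $\beta_t(\mathbf m_1,\mathbf m_2)=Q\mathbf m_1(t)\cdot\mathbf m_2(t)$. They satisfy $\beta_t=e^{-tK}\beta_0$, where $K$ acts on the four-dimensional space of bilinear forms and has eigenvalues
$$
2,\qquad 1+\kappa_1,\qquad 1+\kappa_2,\qquad \kappa_1+\kappa_2 .
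$$
For $\operatorname{Re}\lambda>0$, the integral $\int_0^\infty t^\alpha e^{-\lambda t}dt$ is a positive multiple of $\lambda^{-\alpha-1}$. Hence $\int_0^\infty t^\alpha e^{-tK}dt$ is invertible, and (3.4) gives $\beta_0=0$. That is,
$$
Qv_1\cdot v_2=0\qquad\text{for all }v_1\in\Pi_1,\ v_2\in\Pi_2. \tag{3.5}
$$

The vectors $\zeta_1,\zeta_2$ are independent, because $\kappa_1+\kappa_2\ne0$. So the planes $\Pi_1,\Pi_2$ are distinct and span $\mathbb C^3$. By (3.5) and symmetry, $Q$ annihilates the line $\Pi_1\cap\Pi_2$. Hence $\operatorname{rank}Q\le2$.

Suppose the rank is two, and let $v$ span the kernel. Then $v\in\Pi_{A_1}(\xi)$ for every $\xi$. In particular $v\notin\mathbb Cn$. Using (3.3) at $\pm\xi$ gives
$$
(A_1+\rho_1(\xi)I)v\cdot\xi=0,\qquad (A_1+\rho_1(\xi)I)v\cdot n=0. \tag{3.6}
$$
By (3.1), $\rho_1^2$ is the restriction to the unit circle of a nonzero quadratic form $\gamma$. Squaring the first equation and using homogeneity, we obtain the polynomial identity
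$$
(\xi_1^2+\xi_2^2)(A_1v\cdot\xi)^2=\gamma(\xi)(v\cdot\xi)^2,\qquad \xi=(\xi_1,\xi_2,0).
$$
The right side is not the zero polynomial. Each factor $\xi_1\pm i\xi_2$ occurs to an odd power on the left, and so divides $\gamma$. Thus $\rho_1^2$ is constant on the circle. Since $\operatorname{Re}\rho_1>0$, so is $\rho_1$. Now (3.6) gives $(A_1+\rho_1I)v=0$, which contradicts $\operatorname{Re}(A_1+\rho_1I)>0$.

Suppose the rank is one. Then $Q=aa^T$ with $a\neq0$, and (3.5) gives $(a\cdot\zeta_1)(a\cdot\zeta_2)=0$ for every $\xi$. If $a\cdot n=0$, this forces $a=0$. Otherwise choose $\xi$ so that $(a\cdot\xi)/(a\cdot n)$ is real. Both numbers $(a\cdot\zeta_j)/(a\cdot n)$ then have negative real part, a contradiction. Hence $Q=0$.

(2) Since $\zeta_1+\zeta_2=-(\kappa_1+\kappa_2)n$, equations (3.4) and (3.1) give
$$
0=(A_2-A_1)\zeta_1\cdot\zeta_2=(\kappa_1+\kappa_2)(\rho_2-\rho_1).
$$
So $\rho_1^2=\rho_2^2$ for every $\xi$, which is the claim. ∎

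## 4. Local rigidity

In this section $V\Subset\Omega$ is an open neighbourhood of $0$ with a *splitting*. This means disjoint open sets $V^+,V^-$ that fill $V$ up to a null set, such that every compact subset of $\{\pm t>0\}$ lies in $h^{-1}V^\pm$ for all small $h>0$. The two sides of a graph form a splitting at each tangent point.

### 4.1 Test fields

Let $A$ be constant and admissible. Given $\alpha\ge0$, fix an integer $N$ with $2N\ge\alpha+5$. For $\varphi\in C_c^\infty(\mathbb R^2)$ and $a_1,a_2\in C_c^\infty(-\infty,0)$, put
$$
s=a_1(t)\Delta_{y'}^N\varphi,\qquad p=a_2(t)\big(\nabla_{y'}\Delta_{y'}^{N-1}\varphi,\,0\big).
$$
Solve the following equations on $\mathbb R^3$, in order, by Fourier transformation:
$$
\Delta\theta=s,\qquad \operatorname{div}\big(A(\operatorname{curl}(\theta n)+\nabla\phi)+p\big)=0 .
$$
Then set
$$
\mathbf e=\operatorname{curl}(\theta n)+\nabla\phi,\qquad \psi=\partial_t\theta,\qquad \sigma=-\operatorname{curl}\Delta^{-1}(A\mathbf e+p).
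$$
These fields satisfy
$$
\operatorname{curl}\mathbf e=\nabla\psi-sn,\qquad \operatorname{curl}\sigma=A\mathbf e+p. \tag{4.1}
$$
We call $\mathbf e$ a *test field* for $A$. It is *static* if $a_1=0$, in which case $\psi=0$.

The Fourier transforms of $\mathbf e,\psi,\sigma$ are finite sums of Schwartz functions multiplied by homogeneous functions of degree at least $2N-2$, smooth off the origin. Hence these fields are smooth, and they and all their derivatives are $O(|y|^{-\alpha-5})$.

The partial Fourier transform of $\mathbf e$ in $y'$ is $\hat\varphi(\xi)\mathbf m(\xi,t)$, with $\mathbf m$ independent of $\varphi$. For $\xi\ne0$, the function $\mathbf m$ is continuous and decays exponentially as $t\to\infty$, locally uniformly in $\xi$. For $|\xi|=1$, its restriction to $t\ge0$ is a mode.

At a given unit $\xi$, **every mode arises in this way, and every static mode arises with $a_1=0$.** Indeed, the parameter $c$ is a nonzero multiple of $\int a_1(\tau)e^\tau d\tau$. The function $a_2$ contributes a nonzero multiple of $\zeta e^{-\kappa t}\int a_2(\tau)e^{\kappa\tau}d\tau$.

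Write $b^h(x)=h^{-3/2}b(x/h)$. This scaling preserves the $L^2$ norm.

**Lemma 7.** *Suppose that medium 1 has no impenetrable part in $V$, that $\mu_1$ is Lipschitz in $V$, and that $\epsilon_1\to A_1$ at $0$ within $V^+$. Let $\mathbf e$ be a test field for $A_1$. Assume that $\mu_1(0)=I$ or that $\mathbf e$ is static. Then there are $F_h\in L^2(V^-)$ such that $R_1F_h=(E_h,H_h)$ satisfies, as $h\to0$,*
$$
\|F_h\|_V+\|H_h\|_V=O(h^{-1}),\qquad \|E_h-\mathbf e^h\|_V\to0,\qquad \|R_1F_h\|_{\Omega\setminus V}\to0 .
$$
*If $\mathbf e$ is static, then also $\|H_h\|_V\to0$.*

*Proof.* Put $U_h=\big(\mathbf e^h,\ (kh)^{-1}(\nabla\psi)^h+kh\,\sigma^h\big)$. By (4.1),
$$
L_1U_h=\Big(k(A_1-\epsilon_1)\mathbf e^h+kp^h,\ \ h^{-1}(I-\mu_1)(\nabla\psi)^h-h^{-1}s^hn-k^2h\mu_1\sigma^h\Big).
$$
Choose $\chi\in C_c^\infty(V)$ equal to $1$ near $0$, and set
$$
F_h=1_{V^-}L_1(\chi U_h),\qquad r_h=1_{V^+}L_1(\chi U_h).
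$$
Then $\|F_h\|_V=O(h^{-1})$ and $R_1F_h=\chi U_h-R_1r_h$.

For small $h$, the terms $p^h$ and $s^h$ vanish on $V^+$. The commutator $[L_1,\chi]U_h$ tends to zero in $L^2$, by the decay of the test fields. Moreover,
$$
h^{-1}|(I-\mu_1)(\nabla\psi)^h|\le C\,(|y||\nabla\psi|)^h .
$$
So the first component of $r_h$ tends to zero in $L^2$. The second is bounded in $L^2$, and tends to zero in $L^2$ outside every neighbourhood of $0$. In the static case $r_h\to0$ in $L^2$, and all the claims follow.

In general $r_h\rightharpoonup0$, so $u'_h=(E_h',H_h')=R_1r_h\rightharpoonup0$ in $H(\operatorname{curl})^2$. We have $\operatorname{curl}H'_h-k\epsilon_1E'_h\to0$ in $L^2$, so the div–curl lemma gives $E'_h\to0$ in $L^2_{\rm loc}(V)$. In the same way, $H'_h\to0$ in $L^2_{\rm loc}(V\setminus\{0\})$. Therefore
$$
(1-\chi)u'_h=R_1\big((1-\chi)r_h-[L_1,\chi]u'_h\big)\to0\quad\text{in }L^2 .
$$
The claims follow. ∎

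### 4.2 A local Cauchy estimate

Let $\|\cdot\|_r$ denote the $L^2$ norm on $\{|x|<r\}$.

**Lemma 8.** *Let $A$ be admissible, with a limit $A^*$ at $0$ within $V^+$. For every $\delta>0$ there are $C_\delta,r_\delta>0$ with the following property. Let $r\le r_\delta$, let $Y\in H(\operatorname{curl},V)$ vanish on $V^-$, and let $b\in L^2(V)^3$ satisfy $\operatorname{div}(AY+b)=0$. Then*
$$
\|Y\|_r\le\delta\|Y\|_{2r}+C_\delta\big(\|b\|_{2r}+r\|\operatorname{curl}Y\|_{2r}\big).
$$

*Proof.* Suppose not. After rescaling and normalizing, we get $r_\ell\to0$ and fields on $\{|y|<2\}$ with
$$
\|Y_\ell\|_1=1,\qquad \|Y_\ell\|_2\le\delta^{-1},\qquad \|b_\ell\|_2+\|\operatorname{curl}Y_\ell\|_2\to0 .
$$
Since $Y_\ell$ vanishes a.e. outside $r_\ell^{-1}V^+$, we have $(A(r_\ell\,\cdot)-A^*)Y_\ell\to0$ in $L^2$. Absorbing this term into $b_\ell$ gives $\operatorname{div}(A^*Y_\ell+b_\ell)=0$.

Pass to a weakly convergent subsequence. Its limit $Y$ is curl-free, satisfies $\operatorname{div}A^*Y=0$, and vanishes for $t<0$. It is the gradient of a solution of a constant-coefficient elliptic equation. So it is analytic, and therefore zero. The div–curl lemma now gives $\|Y_\ell\|_1\to0$, a contradiction. ∎

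### 4.3 The rigidity statement

**Proposition 9.** *Let media 1 and 2 agree in $V^-$. Suppose that medium 1 has no impenetrable part in $V$, that $\mu_1$ is real and Lipschitz in $V$, and that $\epsilon_1\to A_1$ at $0$ within $V^+$. Assume:*

**(T)** *There is a constant $C$ such that for every $F\in L^2(V^-)$ there is $v\in H(\operatorname{curl},V)^2$ with*
$$
L_1v=F\ \text{ in }V,\qquad v=R_2F\ \text{ in }V^-,\qquad \|v-R_1F\|_V\le C\|R_1F\|_{\Omega\setminus V}.
$$

*Then:*

**(a)** *Medium 2 cannot have $O_e\cap V=V^+$.*

*If medium 2 has no impenetrable part in $V$, then also:*

**(b)** *If $\mu_2=\mu_1$ in $V$ and $\epsilon_2-\epsilon_1=|x_3|^\alpha Q+o(|x|^\alpha)$ in $V^+$, with $\alpha\ge0$, then $Q=0$.*

**(c)** *If $\epsilon_2$ and $\mu_2$ have limits at $0$ within $V^+$, and $A_2$ is the limit of $\epsilon_2$, then $\operatorname{cof}A_2$ and $\operatorname{cof}A_1$ agree as quadratic forms on $n^\perp$.*

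*The statement with electric and magnetic quantities exchanged also holds.*

*Proof.* **Step 1: normalization.** A real linear change of variables $x\mapsto Jx$, with $\det J>0$, transforms fields by $J^{-T}$ and coefficients by $A\mapsto JAJ^T/\det J$. Take
$$
J=(\det\mu_1(0))^{1/2}\,U\,\mu_1(0)^{-1/2},
$$
with the rotation $U$ chosen so that $J$ preserves $\{x_3>0\}$. The hypotheses are preserved. So are the conclusions, because cofactors transform into $J^{-T}(\operatorname{cof}A)J^{-1}$. We may therefore assume $\mu_1(0)=I$.

In (a) and (c) take $\alpha=0$ and use only static test fields. In (c) put $Q=A_2-A_1$. In (b) let $A_2$ be the limit of $\epsilon_2$ within $V^+$.

Fix a test field $\mathbf e$ for $A_1$. Take $F_h$ from Lemma 7, and let $v_h=(E_h,H_h)$ now denote the field supplied by (T). Then
$$
\|E_h-\mathbf e^h\|_V\to0,\qquad \|H_h\|_V=O(h^{-1}), \tag{4.2}
$$
and $\|H_h\|_V\to0$ in the static case.

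**Step 2: proof of (a).** Suppose $O_e\cap V=V^+$. By the boundary condition, the zero extension of the electric part of $R_2F_h$ lies in $H(\operatorname{curl},V)$. This extension is $1_{V^-}E_h$. Hence
$$
\operatorname{curl}(1_{V^+}E_h)=k1_{V^+}\mu_1H_h .
$$
Rescaling and letting $h\to0$ gives $\operatorname{curl}(1_{t>0}\,\mathbf e)=0$. So $n\times\mathbf e=0$ on $t=0$. This is false for a static test field whose partial Fourier transform at some unit $\xi$ is $\zeta e^{-\kappa t}$.

**Step 3: local bounds.** In (b) and (c), let $z_h=(Z_h,W_h)=R_2F_h-v_h$ on $V$. Then
$$
z_h=0\ \text{ in }V^-,\qquad L_2z_h=k(M_2-M_1)v_h,\qquad \|z_h\|_V\le Ch^{-1}. \tag{4.3}
$$
In both cases $\|(M_2-M_1)v_h\|_r\le Cr^\alpha$ for small $r$, uniformly in small $h$. In (b) this holds because only $E_h$ occurs. In (c) it holds because $H_h$ is bounded.

We use the following elementary fact, proved by summing a geometric series. Suppose $0\le a(r)\le K$ on $(0,2r_0]$, and
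$$
a(r)\le2^{-\beta}a(2r)+\sum_ic_ir^{\beta_i}\qquad(0<r\le r_0),
$$
with finitely many $c_i\ge0$ and $\beta_i<\beta$. Then $a(r)\le C(Kr^\beta+\sum_ic_ir^{\beta_i})$, where $C$ depends only on $r_0$ and the exponents.

Take divergences in (4.3). Apply Lemma 8 to $Z_h$ with $A=\epsilon_2$, and to $W_h$ with $A=\mu_2$. For $a(r)=\|Z_h\|_r+\|W_h\|_r$ this gives
$$
a(r)\le(\delta+C_\delta r)\,a(2r)+C_\delta r^\alpha .
$$
Choose $\delta$, and then $r_0$, so that $\delta+C_\delta r_0\le2^{-\alpha-3}$. The iteration and (4.3) yield
$$
\|z_h\|_r+\|\operatorname{curl}Z_h\|_r+\|\operatorname{curl}W_h\|_r\le C(r^\alpha+h^{-1}r^{\alpha+3}). \tag{4.4}
$$

In (b) we have $\operatorname{div}(\mu_1W_h)=0$. Apply Lemma 8 once more, with $b=0$ and $\delta=2^{-\alpha-4}$, and use (4.4) for the curl. The iteration gives
$$
\|W_h\|_r\le C(r^{\alpha+1}+h^{-1}r^{\alpha+3}). \tag{4.5}
$$
Both bounds hold for $r$ below a fixed radius, with constants independent of $h$.

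**Step 4: blow-up.** Put $r=\lambda h$ in (4.4) and (4.5). Along a sequence $h\to0$ we obtain weak limits in $L^2_{\rm loc}(\mathbb R^3)$,
$$
h^{3/2-\alpha}Z_h(hy)\rightharpoonup Z,\qquad\text{and in (b),}\quad k^{-1}h^{1/2-\alpha}W_h(hy)\rightharpoonup W .
$$
These limits vanish for $t<0$. They satisfy $\|Z\|_\lambda\le C\lambda^\alpha$ and $\|W\|_\lambda\le C\lambda^{\alpha+1}$. By (4.4), the curl of the rescaled $Z_h$ is $O(h)$ in $L^2_{\rm loc}$, so $\operatorname{curl}Z=0$.

The matrices $h^{-\alpha}(\epsilon_2-\epsilon_1)(hy)$ are locally uniformly bounded and converge a.e. to $1_{t>0}t^\alpha Q$. In (b), equations (4.2) and (4.3) therefore give
$$
\operatorname{curl}W=A_2Z+1_{t>0}t^\alpha Q\mathbf e,\qquad \operatorname{div}W=0.
$$
In (c) they give $\operatorname{div}(A_2Z+1_{t>0}Q\mathbf e)=0$.

Let $\tilde{\mathbf e}$ be a test field for $A_2$, with companions $\tilde\psi,\tilde\sigma$. Its sources lie in $\{t<0\}$, where $Z$ and $W$ vanish. In (b), equation (4.1) gives
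$$
\int_{t>0}t^\alpha Q\mathbf e\cdot\tilde{\mathbf e}
=\int\big(W\cdot\operatorname{curl}\tilde{\mathbf e}-Z\cdot A_2\tilde{\mathbf e}\big)
=\int\big(W\cdot\nabla\tilde\psi-Z\cdot\operatorname{curl}\tilde\sigma\big)=0. \tag{4.6}
$$
The integrations by parts are justified by cutoffs, using the growth bounds on $Z,W$ and the decay $O(|y|^{-\alpha-5})$.

In (c) we have $\tilde{\mathbf e}=\nabla\tilde\phi$, and $\tilde\phi$ has the same decay. The first integral in (4.6) then equals $-\int Z\cdot\operatorname{curl}\tilde\sigma$, so it again vanishes.

**Step 5: conclusion.** By Plancherel's theorem,
$$
\int_{\mathbb R^2}\hat\varphi(\xi)\hat{\tilde\varphi}(-\xi)\left(\int_0^\infty t^\alpha Q\mathbf m(\xi,t)\cdot\tilde{\mathbf m}(-\xi,t)\,dt\right)d\xi=0,
$$
and the integrand is in $L^1$. Translating $\varphi$ shows that the Fourier transform of this integrand vanishes. The inner integral is continuous for $\xi\ne0$, and $\varphi,\tilde\varphi$ are arbitrary. So the inner integral vanishes for every $\xi\ne0$.

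By §4.1, identity (3.4) holds for all modes in (b), and for all static modes in (c). Lemma 6 completes the proof. ∎

## 5. Reconstruction of the obstacle

### 5.1 Proof of Theorem 1

If $D\subset B$, then (2.2) gives $I_\ell(B)\le\|T\|$.

Let $D\not\subset B$. The sequence $I_\ell(B)$ is nondecreasing. Suppose, for a contradiction, that it is bounded. By density,
$$
|\mathcal N(f,g)|\le C\|u_f^0\|_B\|u_g^0\|_B\qquad(f,g\in\mathcal F). \tag{5.1}
$$

**An accessible visible point.** Let $G_0$ be a component of $\Omega\setminus B$ that meets $D$. Since $G_0$ reaches $\Gamma$ and $D$ is compact, some component $G$ of $G_0\setminus D$ reaches $\Gamma$. Since $G\ne G_0$, there is a point $x_1\in\partial G\cap G_0$, and it lies in $\partial D$.

If $x_1$ satisfies (d), put $x_0=x_1$. Otherwise (H) gives a graph cylinder around $x_1$ that is contained in $G_0$ and contains a visible point $x_0$. The exterior side of the graph is connected and meets $G$, so it lies in $G$.

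In both cases $x_0\in\partial G\cap G_0$ is visible. If $x_0$ does not satisfy (d), then $V\setminus D\subset G$ for every small neighbourhood $V$ of $x_0$.

**Cases (a), (b), (c).** Take such a neighbourhood $V\Subset G_0$, and put $V^-=V\setminus D$ and $V^+=V\cap\operatorname{int}D$. We verify (T), with the background as medium 1.

Let $F\in L^2(V^-)$ and $u=R_0F$. By Lemma 4(2), $u$ is a limit of fields $u_f^0$ in $L^2(B\cup D)$. So (2.2) and (5.1) give
$$
\Big|\int Tu\cdot u_g^0\Big|\le C\|u\|_B\|u_g^0\|_B\qquad(g\in\mathcal F).
$$
By the Hahn–Banach and Riesz theorems, there is $\Psi\in L^2(B)$ with
$$
\|\Psi\|_B\le C\|u\|_B,\qquad \int(Tu-\Psi)\cdot u_g^0=0\quad(g\in\mathcal F).
$$
Lemma 4(1) gives $R_0Tu=R_0\Psi$ in $G$. By (2.3), the field $v=u+R_0\Psi$ equals $RF$ in $V^-$. Since $B\cap V=\emptyset$, we also have
$$
L_0v=F\ \text{ in }V,\qquad \|v-u\|_V\le C\|u\|_{\Omega\setminus V}.
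$$
Thus (T) holds. Proposition 9, or its exchanged form, contradicts the visibility of $x_0$.

**Case (d).** Put $q=M-M_0$. Choose balls $V\Subset V'\Subset G_0\setminus\overline O$, centred at $x_0$, such that $q$ is real and semidefinite with one sign on $V'$. Put
$$
P=1_V|q|^{1/2},\qquad K=\Omega\setminus(G\cup V).
$$
Then $P\neq0$ and $K\supset B\cup(D\setminus V)$.

*Claim 1. If $P$ is not a.e. zero on an open ball $U\Subset V$, then $\|Pu_f^0\|_U>0$ for some $f\in\mathcal F$.*

Suppose not. Move the origin to a Lebesgue point of $P$ in $U$ with $P(0)\ne0$. Split a small ball around it into two half-balls $U^\pm$. Apply Lemma 7 to the background and a static test field $\mathbf e$.

Lemma 4(2), applied to the connected set $\Omega\setminus\overline{U^+}$, gives $PR_0F_h=0$ on $U^+$. Letting $h\to0$, we get $P(0)(\mathbf e,0)=0$ for $t>0$. Hence $P(0)(\zeta(\xi),0)=0$ for all $\xi$. The vectors $\zeta(\xi)$ span $\mathbb C^3$, because $\zeta(\xi)+\zeta(-\xi)$ is a nonzero multiple of $n$. Exchanging the electric and magnetic roles, we conclude that $P(0)=0$. This is a contradiction.

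*Claim 2. There are fields $u_\ell=u^0_{f_\ell}$ with $\|Pu_\ell\|_V=1$, $Pu_\ell\rightharpoonup0$ and $\|u_\ell\|_K\to0$.*

Fix $\ell$. By Claim 1 there are disjoint closed balls $U_0,\dots,U_\ell\subset V$ and background solutions $v_j$ with $\|Pv_j\|_{U_j}=1$. Choose $\chi_j\in C_c^\infty(V)$ equal to $1$ near $U_j$ and to $0$ near the other balls. Then
$$
\chi_jv_j=R_0[L_0,\chi_j]v_j .
$$
The source lies in $(G\cup V)\setminus\bigcup_iU_i$, which is connected and reaches $\Gamma$. By Lemma 4(2), we can approximate $\chi_jv_j$ in $L^2(K\cup\bigcup_iU_i)$ by a field $u^0_{g_j}$.

If the approximations are close enough, every $u=\sum c_ju^0_{g_j}$ with $\sum|c_j|^2=1$ satisfies $\|Pu\|_V\ge\frac12$ and $\|u\|_K\le1/\ell$. Choose the $c_j$ so that $Pu$ is orthogonal to the first $\ell$ vectors of a fixed orthonormal basis of $L^2(V)^6$. Normalizing proves the claim.

Now let $w_\ell=R_0Tu_\ell$. By Claim 2, $u_\ell\to0$ in $L^2(O)$ and $qu_\ell\rightharpoonup0$ in $L^2(D\setminus O)$. So Lemma 5 gives $Tu_\ell\rightharpoonup0$ in $L^2$, and $w_\ell\rightharpoonup0$ in $H(\operatorname{curl})^2$.

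Take $0\le\chi\in C_c^\infty(V')$ equal to $1$ on $V$. We omit the index $\ell$ from $u_\ell$ and $w_\ell$. The background is real, so $u^0_{\bar f}=\overline{u_f^0}$. Thus (2.2) and (2.4) give
$$
k^{-1}\mathcal N(f_\ell,\bar f_\ell)=\int\chi\,q(u+w)\cdot\bar u+o(1). \tag{5.2}
$$
On $V'$, both components of $Mw+qu=M_0w+q(u+w)$ are curls of components of $w/k$, by (2.4). The div–curl lemma gives
$$
\int\chi\,(Mw+qu)\cdot\bar w\to0 .
$$

If $q\ge0$, the integral in (5.2) therefore equals
$$
\int\chi\,q(u+w)\cdot\overline{(u+w)}+\int\chi M_0w\cdot\bar w+o(1).
$$
The two integrals sum to at least $\|P(u+w)\|_V^2+c\|Pw\|_V^2$. This is bounded below by a positive constant, since $\|Pu\|_V=1$.

If $q\le0$, the integral in (5.2) equals
$$
\int\chi\,qu\cdot\bar u-\int\chi Mw\cdot\bar w+o(1),
$$
and the first two terms sum to at most $-1$.

In either case $\mathcal N(f_\ell,\bar f_\ell)\not\to0$. Since $\|u_\ell\|_B\to0$, this contradicts (5.1). The dichotomy is proved.

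Finally, let $x\in\Omega\setminus D$. The union of $D$ with a small closed ball in $\Omega\setminus(D\cup\{x\})$ is a test set that omits $x$. This gives the formula for $D$. ∎

### 5.2 Proof of Corollary 2

**Lemma 10.** *Let $\Sigma$ be a Lipschitz graph with upper side $V^+$. Let $q$ be a $C^\infty$ matrix function near $\Sigma$, with nonzero Taylor series at $x_1\in\Sigma$. Then arbitrarily near $x_1$ there are tangent points at which $q=|x_3|^mQ+o(|x|^m)$ in $V^+$, for some integer $m\ge0$ and some $Q\ne0$.*

*Proof.* On a small open piece of $\Sigma$ around $x_1$, let $m$ be the least order of vanishing of $q$ as a function of three variables. This order is attained on a relatively open subset. By Rademacher's theorem, that subset contains a tangent point.

All derivatives of order less than $m$ vanish on the piece. So at the tangent point, every derivative of order $m$ that involves a tangential direction vanishes. Thus $q=x_3^mQ+o(|x|^m)$ with $Q\ne0$. Finally, $|x_3|-x_3=o(|x|)$ in $V^+$. ∎

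Every point of a Lipschitz boundary is a graph point, and the tangent points are dense. So (H) follows from (a) when $D=\overline O$. In case 1 it follows from (b) with $\alpha=0$. In case 2 it follows from (b) and Lemma 10.

It remains to check that the half-space sets are test sets when $\Gamma=\partial\Omega$. Let $G_0$ be a component of $\Omega\cap\{x\cdot\omega<s\}$. A minimizer of $x\cdot\omega$ on $\overline{G_0}$ lies on $\partial\Omega$ and satisfies $x\cdot\omega<s$. It has a small neighbourhood $U\subset\{x\cdot\omega<s\}$ with $U\cap\Omega$ connected. Then $U\cap\Omega\subset G_0$, so $G_0$ reaches $\partial\Omega$. The support function formula now follows from Theorem 1. ∎

## 6. Proof of Theorem 3

**Equal data imply (T).** Let $G$ be a connected open set on which the two media agree and have the unique continuation property. Suppose $G$ reaches $\Gamma$ at a point near which both media equal the background.

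The field $u_f^1-u_f^2$ has zero Cauchy data on $\Gamma$, so it vanishes in $G$. For $F\in L^2(G)$, equation (2.1) then gives $[R_1F-R_2F,f]=0$ for all $f$. Unique continuation yields
$$
R_1F=R_2F\quad\text{in }G. \tag{6.1}
$$
So (T) holds, with $v=R_1F$, for every splitting with $V^-\subset G$.

**Part 1.** Theorem 1 gives $D_1=D_2=D$. Apply (6.1) with $G=\Omega\setminus D$. Proposition 9(b), with $\alpha=0$, shows that the inner values of $\epsilon_1,\epsilon_2$ agree at every tangent point. By continuity they agree on $\partial D$. In the smooth case, a nonzero Taylor series would contradict Lemma 10 and Proposition 9(b).

**Part 2.** Let $S_1,\dots,S_m$ be the boundaries of all the pieces of both media. Their union $S$ is a closed null set.

Let $U\subset\Omega$ be connected and open. Call an open set $G\subset U$ *saturated in $U$* if it contains every open ball of $U$ that it contains up to a null set.

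**Lemma 11.** *Let $G$ be saturated in $U$, with $\emptyset\ne G\ne U$ and $\partial G\cap U\subset S$. Then some $x\in\partial G\cap U$ has arbitrarily small neighbourhoods $V$ in which $S$ is a single Lipschitz graph with connected sides $V^-=G\cap V$ and $V^+$.*

*Proof.* Choose $x\in\partial G\cap U$ lying on as few of the $S_i$ as possible. Near $x$, no other $S_i$ occurs. By minimality, every nearby point of $\partial G$ lies on each $S_i$ through $x$.

For such an $S_i$, take a small graph cylinder at $x$. Its two sides are connected and miss $\partial G$. So each side is contained in $G$ or disjoint from it. At least one side is contained in $G$, because $x\in\partial G$. They are not both contained in $G$, by saturation. Hence $S_i=\partial G$ near $x$, and $G$ is locally one side of it. This holds for every $S_i$ through $x$. ∎

We first show that medium 1 has the unique continuation property on every connected open set $U\subset\Omega$. Let $L_1u=0$ in $U$, and let $G'$ be the largest open subset on which $u=0$ a.e. It is saturated in $U$. Unique continuation away from $S$ gives $\partial G'\cap U\subset S$.

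Suppose $\emptyset\ne G'\neq U$, and apply Lemma 11. After shrinking $V$, the function $(\epsilon_1-\epsilon_0)|_{V^+}$ has an analytic extension $q^+$ to $V$, with $\epsilon_0+q^+$ admissible. Since $u=0$ on $V^-$, it solves the system with coefficients $\epsilon_0+q^+$ and $\mu_0$ throughout $V$. These coefficients are either real and Lipschitz, or analytic. So $u=0$ in $V$, which contradicts $x\in\partial G'$.

Now let $G$ be the component of $\Omega\setminus\operatorname{ess\,supp}(\epsilon_1-\epsilon_2)$ adjacent to the given point of $\Gamma$. Then (6.1) holds, and $G$ is saturated in $\Omega$. The difference $\epsilon_1-\epsilon_2$ is analytic off $S$, so $\partial G\cap\Omega\subset S$.

Suppose $G\ne\Omega$, and apply Lemma 11. For small $V$, the function $(\epsilon_2-\epsilon_1)|_{V^+}$ extends analytically to $V$. The extension is not identically zero, since otherwise $V\subset G$. By Lemma 10, there is a tangent point at which
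$$
\epsilon_2-\epsilon_1=|x_3|^\alpha Q+o(|x|^\alpha)\quad\text{in }V^+,\qquad Q\ne0 .
$$
At this point $\epsilon_1$ has a limit within $V^+$, and (T) holds because $V^-\subset G$. This contradicts Proposition 9(b). Hence $G=\Omega$, and $\epsilon_1=\epsilon_2$ a.e. ∎
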